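\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\filt}{\mathscr F}
\newcommand{\G}{\mathscr G}
\newcommand{\B}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[The discrepancy of local rules]{Equidistribution with choice: the optimal discrepancy of local rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Points are added to $[0,1]^d$ one at a time, each chosen among $k$ uniform candidates. The choice may use only the $L$ earlier points nearest to each candidate, together with $m$ bits of memory. This covers the max--$k$ interval splitting process, Benjamini's farthest point process and best--candidate sampling. We prove that for fixed $k$, in every dimension, every such rule has discrepancy at least of order $\sqrt{n/(Lm)}$ after $n$ steps. Thus no local rule improves the order of the discrepancy of independent sampling. On the interval, two choices attain this bound up to logarithms.

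The picture changes when $n$ is known in advance and $k$ reaches order $\log n$. We determine the optimal discrepancy on the interval in this regime too, up to logarithms, as a function of $n,k,L$ and $m$. In particular, a rule with $O(\log^2 n)$ choices which sees only the gap containing each candidate achieves discrepancy $O(n^{1/3})$, and the exponent $1/3$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

This article concerns how evenly random points can be spread by choosing among them. Fix integers $d\ge1$ and $k\ge2$. At each time $t=1,\dots,n$ we are offered $k$ independent uniform points of $[0,1]^d$, the \emph{candidates}, and we must keep one of them, which we call $X_t$. The outcome is measured by the \emph{discrepancy}
\[
  D_n=\sup_B\bigl|\#\{t\le n: X_t\in B\}-n|B|\bigr|,
\]
where $B$ runs over the axis--parallel boxes in $[0,1]^d$. If the choice is made at random, then $D_n$ has order $\sqrt n$.

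Benjamini asked what happens when the choice is made by looking at the surroundings of the candidates (see \cite{MP16} and \cite[Section 2.2]{DFGR19}). For $d=1$, the \emph{max--$k$ process} keeps the candidate in the longest gap, and the \emph{min--$k$ process} keeps the one in the shortest. His original rule keeps the candidate farthest from the existing points. This makes sense for every $d$, and is used in computer graphics under the name \emph{best--candidate sampling} \cite{Mit91}.

Maillard and Paquette \cite{MP16} found the limiting distribution of the gaps in the max--$k$ and min--$k$ processes. Extending work of Junge \cite{Jun15} on the max--$2$ process, they later showed that the points equidistribute.

\begin{theorem}[\cite{MP20}]
The max--$k$ and min--$k$ processes satisfy $D_n=o(n)$ almost surely.
\end{theorem}

A rule with access to the whole configuration can do far better, as Dwivedi, Feldheim, Gurel-Gurevich and Ramdas discovered.

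\begin{theorem}[\cite{DFGR19}]\label{thm:DFGR}
For every $d$ there is a rule with $k=2$ for which $D_n=O(\log^{2d+1}n)$ almost surely.
\end{theorem}

\noindent Ezeunala, Jha and Jiang \cite{EJJ26} have since lowered the exponent to $d+1$. The motivation given in \cite{DFGR19} for turning to global rules is that the max--$2$ process appears to remain at $\sqrt n$. The evidence was simulation, and the analogy with Kakutani's process, for which this order is a theorem \cite{PZ04}. This leaves open whether some better local rule succeeds and, more generally, how much information is needed to reach a given discrepancy. We address both questions.

A \emph{$(k,L,m)$--rule} makes its choice as an arbitrary, possibly random, function of
\begin{itemize}
\item the time $t$, the horizon $n$ and the positions of the $k$ candidates;
\item the $L$ kept points nearest to each candidate (on each side, if $d=1$);
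\item a memory of $m$ bits, which it may rewrite at every step.
\end{itemize}
The formal definition is in Section~\ref{sec:formalism}. The max--$k$, min--$k$ and farthest point processes are $(k,1,0)$--rules. A rule may ignore its memory, so lower bounds for $m=1$ apply to them. Our first result is the following.

\begin{theorem}\label{thm:lower}
For every $d\ge1$ and $\ep>0$ there is a $C$ such that, for all $n,L,m\ge1$, every $(k,L,m)$--rule satisfies
\[
  \Pr\Bigl(D_n\ge k^{-Ck}\sqrt{\frac{n}{Lm}}\Bigr)\ge1-\ep.
\]
\end{theorem}

\noindent Hence no rule with bounded $k$, $L$ and $m$ gains more than a constant factor over independent sampling. Moreover, a conclusion like that of Theorem~\ref{thm:DFGR} requires $Lm\ge n/\log^{O(1)}n$. In particular, the nearly linear memory used in \cite{DFGR19} is necessary.

Write $x\lesssim y$ if $x\le C(\log n)^Cy$ for a constant $C=C(d)$. In upper bounds we always take $n\ge3$.

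\begin{theorem}\label{thm:upper}
For $1\le L\le n$ and $m\ge1$ there is a $(2,L,m)$--rule such that, with probability at least $1-1/n$,
\[
  \max_{t\le n}D_t\lesssim\sqrt{\frac{n}{Lm}}+\Bigl(\frac nL\Bigr)^{\frac{d-1}{2d}}.
\]
\end{theorem}

\noindent We always have $D_n\ge1$. So for fixed $k$, Theorem~\ref{thm:lower} is sharp up to logarithms for all $L$ and $m$ when $d=1$, and for $m\le(n/L)^{1/d}$ in every dimension.

The factor $k^{-Ck}$ cannot be replaced by a power of $k$. Once there are logarithmically many choices, a different law takes over. Put
\[
  n_*=\frac{n}{k^2m}\qquad\text{and}\qquad
  \Delta=1+\min\Bigl\{n_*^{1/3},\ \sqrt{n_*/L}\Bigr\}.
\]

\begin{theorem}\label{thm:many}
Let $L,m\ge1$.
\begin{enumerate}[(i)]
\item For every $d$ and $\ep>0$ there is a $c>0$ such that every $(k,L,m)$--rule satisfies $\Pr\bigl(D_n\ge c(\log k)^{-3/2}\Delta\bigr)\ge1-\ep$.
\end{enumerate}
Suppose further that $d=1$, $k\ge C\log n$ and $kL\ge C\log^2n$, where $C$ is a large absolute constant.
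\begin{enumerate}[(i)]\setcounter{enumi}{1}
\item If $m\ge C\log n$, there is a $(k,L,m)$--rule with $\E D_n\lesssim\Delta$.
\item There is a $(k,L,0)$--rule with $\E D_n\le C(Ln)^{1/3}$.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:lower} and~\ref{thm:many} together exhibit a transition in the number of choices.

\begin{corollary}
Let $d=1$ and $L\ge1$, and let $k$, $L$ and $m$ be at most $n^{o(1)}$. The infimum of $\E D_n$ over all $(k,L,m)$--rules is
\[
\begin{cases}
n^{1/2+o(1)}&\text{if }k=o(\log n/\log\log n),\\
n^{1/3+o(1)}&\text{if }k\ge C\log n\text{ and }kL\ge C\log^2n.
\end{cases}
\]
\end{corollary}

The rules in Theorem~\ref{thm:many} aim at the single time $n$, and they have to. At most times, the exponent remains $1/2$.

\begin{theorem}\label{thm:most}
Let $d=1$. For every $\ep>0$ there is a $c>0$ such that, for all $n,L,m\ge1$, every $(k,L,m)$--rule satisfies
\[
  \frac1n\sum_{t=1}^n\Pr\Bigl(D_t\le \frac{c}{k^2}\sqrt{\frac n{Lm}}\Bigr)\le\ep.
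\]
\end{theorem}

We do not determine the powers of the logarithms, the behavior for $k$ between the two ranges of the corollary, or the optimum for $d\ge2$ when $k$ or $m$ is large. For the particular processes named above we prove only lower bounds.

Let us outline the method. The last points kept by a local rule are mostly never seen by a later candidate, so they can affect later decisions only through the memory. Conditioning on the whole trajectory of the memory would make them independent, but it could also determine them. We therefore reveal the memory only once in every $Cm$ steps. The rare points that are seen again are a second source of dependence, and since the rule is arbitrary, each of them can change the entire future. We remove this dependence exactly by hiding the candidates among decoys. What remains is a sum of independent vectors of counts, to which an anti--concentration inequality applies.

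The upper bound in Theorem~\ref{thm:upper} comes from a linear feedback on those box counts that the rule knows. For Theorem~\ref{thm:many} we exploit the one weakness of the above argument: a point in a sparse region is visible from far away. With enough choices, a rule can preserve a hierarchy of ever sparser regions for its last points. A sparse region that is too long creates discrepancy by itself, and the balance between these two effects gives the exponent $1/3$.

\subsection*{Choice and memory}

The power of two choices originates in the allocation of balls to bins \cite{ABKU99}. Limited memory was studied in that setting by Alon, Gurel-Gurevich and Lubetzky \cite{AGL10} and by Benjamini and Makarychev \cite{BM12}. Those papers bound the maximal load when there are about as many balls as bins, and their rules cannot inspect the configuration. From \cite{AGL10} we borrow the union bound over memory states, and the idea of using many choices to work in one small region at a time. Lower bounds for a class of local allocation rules on graphs were recently obtained in \cite{Oke26}, by a coupling which relies on monotonicity.

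Several other ingredients have precedents. Bounding fluctuations from below by conditioning on everything except isolated local changes is classical in geometric probability \cite{AB93}. Lemma~\ref{lem:product} is a form of the rectangle property of communication protocols \cite{KN97}, and the decoys resemble the supersample of \cite{SZ20}. Linear feedback was used for vector balancing in \cite{ALS21} and for thinning in \cite{EJJ26}. Section~\ref{sec:feedback} adapts it to partial information. The hierarchy in Section~\ref{sec:funnel} is modeled on multilevel, filter and funnel hashing \cite{BK90,FPSS05,FKK25}.

\section{Formalism}
\label{sec:formalism}

In this section we define the model, state the main estimate, and deduce all the lower bounds from it. Constants $c,C$ depend only on $d$ and $\ep$ and may change from line to line. We write $|\cdot|$ for both Lebesgue measure and the Euclidean norm, and we put $P_t=\{X_1,\dots,X_t\}$.

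For $u,y,z\in[0,1]^d$, write $y\prec_uz$ if $y$ lies strictly between $u$ and $z$ (when $d=1$), or if $|y-u|<|z-u|$ (when $d\ge2$). This relation is transitive. For a finite set $P$ let
\[
  W(u,P)=\bigl\{z:\#\{y\in P:y\prec_uz\}<L\bigr\},
  \qquad V(u,P)=P\cap W(u,P).
\]
We call $V(u,P)$ the \emph{view} from $u$. If $L=0$ it is empty.

\begin{definition}
A \emph{$(k,L,m)$--rule} consists of a random seed independent of the candidates, an initial state in $\{0,1\}^m$, and a measurable map for each $t\le n$. The map takes the seed, the current state, the candidates $u_1,\dots,u_k$ offered at time $t$, and the views $V(u_i,P_{t-1})$. It returns the index of the candidate to be kept and a new state in $\{0,1\}^m$.
\end{definition}

Let $\filt_t$ be generated by the seed and the candidates up to time $t$. We will often use the two bounds
\begin{equation}\label{eq:basic}
  D_n\ge1,\qquad \Pr(X_t\in A\mid\filt_{t-1})\le k|A|\quad\text{for Borel }A.
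\end{equation}
The first follows by taking a small box around a kept point, and the second is a union bound over the candidates.

\begin{lemma}\label{lem:view}
If $P\subset P'\subset P''$ and $P''\setminus P'$ is disjoint from $W(u,P)$, then $V(u,P')=V(u,P'')$.
\end{lemma}
\begin{proof}
Both views are contained in $W(u,P)$. By transitivity, this set contains all the predecessors of each of its elements. The sets $P'$ and $P''$ agree on it.
\end{proof}

Define the \emph{visibility} of $z$ at time $t$ by
\[
  s_t(z)=\bigl|\{u:z\in W(u,P_t)\}\bigr|.
\]
The following estimate is the heart of the lower bounds. Its proof occupies Section~\ref{sec:unseen}.

\begin{proposition}\label{prop:main}
For every $\ep\in(0,1)$ there is a $C$ with the following property. Consider any $(k,L,m)$--rule with $L\ge0$ and $m\ge1$. Let $1\le T\le n$ and $s,D>0$, and put
\[
  p=\frac1T\sum_{t=n-T+1}^n\Pr\bigl(s_{n-T}(X_t)>s\mid\filt_{n-T}\bigr).
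\]
Then
\[
  \Pr(D_n\le D\mid\filt_{n-T})\le\ep+C\Bigl(p\log k+kTs\log^2k+D\sqrt{\frac{km\log k}{T}}\Bigr).
\]
\end{proposition}

To apply it we must bound visibilities. Call a set \emph{poor at time $t$} if it contains fewer than $L$ points of $P_t$.

\begin{lemma}\label{lem:poor}
For every $\ep\in(0,1)$ there are $c_0\in(0,1/2)$ and $C$ with the following property. Let $N\le n$ be the $d$-th power of a positive integer, cut $[0,1]^d$ into $N$ equal cubes, and let $T=\lfloor c_0N/(k\log^2k)\rfloor$, so that $T\le N$. On the event that at most $c_0N/(k\log k)$ cubes are poor at time $n-T$,
\[
  \Pr(D_n\le D\mid\filt_{n-T})\le\ep+CD\sqrt{\frac{k^2m\log^3k}{N}}.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:basic} we may assume $D\ge1$. We may then assume $T\ge1$, as otherwise the right side exceeds $1$ for large $C$.

Let $r=\sqrt d\,N^{-1/d}$ be the diameter of a cube. Suppose that $z$ is at distance more than $2r$ from every poor cube, and that $|u-z|>4r$. Consider the point of the segment $[z,u]$ at distance $2r$ from $z$. Its cube is not poor, and every $y$ in that cube satisfies $y\prec_uz$. Hence $z\notin W(u,P_{n-T})$. This shows that $s_{n-T}(z)\le(8r)^d$.

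Take $s=(8r)^d$ in Proposition~\ref{prop:main}. The points within $2r$ of a given cube have volume at most $(5r)^d$, so \eqref{eq:basic} gives $p\log k\le(5\sqrt d)^dc_0$. Also $kTs\log^2k\le(8\sqrt d)^dc_0$. The lemma follows from the proposition, applied with $\ep/2$, once $c_0$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\eta=c_0/(k\log k)$ and $a=\eta^k$, so that $a\ge k^{-Ck}$. We may assume that $an/(32L)\ge1+\log(1/\ep)$, since otherwise the theorem follows from $D_n\ge1$. Let $N$ be the largest $d$-th power not exceeding $an/(32L)$, and let $T\le n/2$ be as in Lemma~\ref{lem:poor}.

Fix a union $A$ of cubes with $|A|\ge\eta$. If all $k$ candidates fall in $A$, the rule has to keep a point of $A$. The number of times $t\le n-T$ at which this happens is binomial with mean at least $an/2$. By Chernoff's bound, it exceeds $an/4$ except with probability $e^{-an/16}$. There are at most $2^N\le e^{an/32}$ sets $A$. So, except with probability $e^{-an/32}\le\ep$, each of them contains more than $an/4>LN$ points at time $n-T$. In that case fewer than $\eta N$ cubes are poor.

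Lemma~\ref{lem:poor} now gives $\Pr(D_n\le D)\le3\ep$ for $D=c\sqrt{N/(k^2m\log^3k)}$. Since $N\ge2^{-d}an/(32L)$ and $\ep$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}(i)]
We claim that for every $D\ge1$,
\begin{equation}\label{eq:cubic}
  \Pr(D_n\le D)\le\ep+C\sqrt{\frac{D^2(L+D)\log^3k}{n_*}}.
\end{equation}
This is trivial if $n<2(L+D)$. Otherwise, let $N$ be the largest $d$-th power not exceeding $n/(2(L+D))$, and let $T$ be as in Lemma~\ref{lem:poor}. Note that $N\le n/4$.

If $D_n\le D$, then every cube contains at least $n/N-D\ge L+n/(2N)$ points at time $n$. A cube that is poor at time $n-T$ must therefore receive at least $n/(2N)$ of the last $T$ points. So the number of such cubes is at most
\[
  2TN/n\le T/2\le c_0N/(k\log k).
\]
Thus $\{D_n\le D\}$ is contained in the event of Lemma~\ref{lem:poor}, which proves \eqref{eq:cubic}. Now take $D=c(\log k)^{-3/2}\min\{n_*^{1/3},\sqrt{n_*/L}\}$ with $c$ small, and recall that $D_n\ge1$.
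\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:most}]
For a small $\delta=\delta(\ep)$, put
\[
  K=\Bigl\lceil\frac{k\log k}{\delta}\Bigr\rceil,\qquad
  G=\Bigl\lfloor\frac{\delta n}{KL\log k}\Bigr\rfloor,\qquad
  T=\Bigl\lfloor\frac{\delta G}{k\log^2k}\Bigr\rfloor.
\]
If $T=0$, then $n/L\le Ck^2\log^4k$ and the theorem follows from $D_t\ge1$. So assume $T\ge1$, in which case $T\ge cn/(Lk^2\log^4k)$.

Cut $[0,1]$ into $G$ equal cells, and each cell into $K$ equal pieces. Suppose that at some time $z$ lies in a piece which is not poor, and which is neither the first nor the last such piece of its cell. Then $z$ has $L$ points on each side within its cell, so its visibility is at most $1/G$. The excluded first and last pieces have total length at most $2/K$.

Let $I_r$ be the indicator that the piece containing $X_r$ is poor at time $\max(r-T,0)$. A given piece contributes to $\sum_rI_r$ only through its first $L$ points, and through the points it receives in the $T$ steps after the $L$-th. By \eqref{eq:basic} its expected contribution is at most $L+kT/(GK)$. Hence $\E\sum_{r\le n}I_r\le LGK+kT$.

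For $T\le t\le n$, apply Proposition~\ref{prop:main} with $t$ in place of $n$ and with $s=1/G$. Call the resulting quantity $p_t$. If $t-T<r\le t$, a piece that is poor at time $t-T$ is also poor at time $\max(r-T,0)$. Therefore
\[
  \frac1n\sum_{t=T}^n\E p_t\le\frac{2k}K+\frac{LGK+kT}{n}\le\frac{5\delta}{\log k}.
\]
Also $kTs\log^2k\le\delta$ and $T/n\le2\delta$. For small $\delta$ we obtain
\[
  \frac1n\sum_{t=1}^n\Pr(D_t\le D)\le2\ep+CD\sqrt{\frac{Lmk^3\log^5k}{n}}.
\]
As $\log^5k\le Ck$, this proves the theorem.
\end{proof}

\section{The unseen points}
\label{sec:unseen}

In this section we prove Proposition~\ref{prop:main}. We condition throughout on $\filt_{n-T}$, so that the rule is deterministic and $P=P_{n-T}$ is fixed. We write $W(u)=W(u,P)$.

Let $\delta=\ep/16$ and $b=\lceil m/\delta\rceil$. Let $R$ be the least positive integer with
\begin{equation}\label{eq:R}
  12+4\log(kR)\le\delta R,
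\end{equation}
and let $M=bkR$. Then $R\le C\log k$ and $M\le Ckm\log k$. We may assume $D\ge1$, and then also $T\ge b$, as otherwise the bound is trivial.

Divide the last $T$ steps into at most $2T/b$ consecutive \emph{blocks} of at most $b$ steps each. Divide $[0,1]^d$ into $M$ equal \emph{slabs} according to the first coordinate. Let $Y_{j,i}$ be the number of points kept in slab $i$ during block $j$. We first construct a $\sigma$-field given which the blocks are independent. We then show that it leaves the $Y_{j,i}$ largely undetermined.

\subsection{Decoys and messages}

For each of the last $T$ steps $t$, sample $R$ independent $k$-tuples $\xi_t^1,\dots,\xi_t^R$ of uniform points, and an independent uniform $\beta_t\in\{1,\dots,R\}$. Offer the tuple $\xi_t^{\beta_t}$ to the rule. This does not change the law of the process. Let $\Xi$ be the collection of all the tuples, and let $\beta^{(j)}$ be the vector of the $\beta_t$ with $t$ in block $j$.

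Let $Z_j$ be the union of the sets $W(u)$ over all points $u$ of all the tuples, offered or not, that belong to blocks after $j$. It is determined by $\Xi$. A step $t$ of block $j$ is \emph{exposed} if $X_t\in Z_j$. The \emph{message} $\mu_j$ of block $j$ consists of
\begin{itemize}
\item the state of the memory at the end of the block;
\item the set of its exposed steps;
\item for each exposed step $t$, the value of $\beta_t$ and the index of the kept candidate.
\end{itemize}
Let $\G$ be generated by $\Xi$ and all the messages.

\begin{lemma}\label{lem:product}
Given $\G$, the vectors $(Y_{j,i})_{i\le M}$ are independent for different $j$. The conditional law of the $j$-th vector depends only on $\Xi$ and $\mu_1,\dots,\mu_j$.
\end{lemma}
\begin{proof}
Fix $\Xi$. The messages $\mu_1,\dots,\mu_{j-1}$ determine the state at the start of block $j$, and the points kept at the exposed steps of earlier blocks. The other points of earlier blocks lie outside $W(u)$ for every possible candidate $u$ of block $j$. By Lemma~\ref{lem:view}, deleting them changes no view during block $j$. Hence the points kept in block $j$, and the message $\mu_j$, are functions of $\mu_1,\dots,\mu_{j-1}$ and $\beta^{(j)}$.

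Write $\mu_j=\Phi_j(\mu_1,\dots,\mu_{j-1},\beta^{(j)})$. The event that the messages equal $a_1,a_2,\dots$ is
\[
  \bigcap_j\bigl\{\Phi_j(a_1,\dots,a_{j-1},\beta^{(j)})=a_j\bigr\}.
\]
This is a product set. Conditioned on it, the $\beta^{(j)}$ are independent, and each is uniform on its own factor.
\end{proof}

Let $x_j$ be the number of exposed steps in block $j$. The set $Z_j$ is built from at most $TRk$ uniform points, which are independent of the points kept in block $j$. By the definition of visibility,
\begin{equation}\label{eq:exposed}
  \sum_j\E x_j\le T(p+TRks).
\end{equation}

\subsection{The messages reveal little}

Let $H_j$ be the set of slabs $i$ with $\Pr(Y_{j,i}\ge1\mid\G)>1/2$. Since $\sum_iY_{j,i}\le b$, there are fewer than $2b$ of them. Let $h_j$ be the number of points kept in these slabs during block $j$.

\begin{lemma}\label{lem:predict}
We have $\E h_j\le3\delta b+\log(kR/\delta)\,\E x_j$.
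\end{lemma}
\begin{proof}
For a set $H$ of $2b$ slabs, let $\Lambda(H)$ be the number of tuples $\xi_t^r$, with $t$ in block $j$, that have a point in $H$. This is binomial with mean at most $bR\cdot2bk/M=2b$. Let $\Lambda=\max_H\Lambda(H)$. There are at most $(ekR/2)^{2b}$ sets $H$, so Jensen's inequality and \eqref{eq:R} give
\begin{equation}\label{eq:Lambda}
  \E\Lambda\le\log\sum_H\E e^{\Lambda(H)}\le2b\log(ekR/2)+2b(e-1)\le\delta bR/2.
\end{equation}

To a message $a$ with $x$ exposed steps, assign the cost
\[
  \ell(a)=m+\delta b+x\log(kR/\delta).
\]
There are $2^m$ states and $kR$ possible entries at each exposed step. Hence
\[
  \sum_ae^{-\ell(a)}\le2^me^{-m}e^{-\delta b}(1+\delta)^b\le1.
\]

Let $\E'$ denote expectation given $\Xi$ and $\mu_1,\dots,\mu_{j-1}$. Under this conditioning $\beta^{(j)}$ is still uniform. By Lemma~\ref{lem:product}, $H_j=H(\mu_j)$ for a fixed function $H(\cdot)$ on the attainable messages. For each such message $a$, let $f_a$ be the number of steps $t$ in block $j$ for which $\xi_t^{\beta_t}$ has a point in $H(a)$. This is a sum of independent indicators with mean at most $\Lambda/R$, so $\E'e^{f_a}\le e^{2\Lambda/R}$. Since $h_j\le f_{\mu_j}$,
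\[
  \E'e^{h_j-\ell(\mu_j)}\le\sum_ae^{-\ell(a)}\,\E'e^{f_a}\le e^{2\Lambda/R}.
\]
By Jensen's inequality, $\E h_j\le\E\ell(\mu_j)+2\E\Lambda/R$. The lemma follows from \eqref{eq:Lambda} and $m\le\delta b$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}

For $i\notin H_j$ let $q_{j,i}=\Pr(Y_{j,i}\ge1\mid\G)$, and for $i\in H_j$ let $q_{j,i}=0$. In the first case, $0$ is a most likely value of $Y_{j,i}$. So in both cases
\[
  q_{j,i}\le1-\max_y\Pr(Y_{j,i}=y\mid\G).
\]
Put $\Gamma=\sum_{j,i}q_{j,i}$, and note that $\Gamma\le T$.

Let $\rho_j$ be the number of points of block $j$ that fall in a slab already used during that block. By \eqref{eq:basic}, $\E\rho_j\le b\cdot kb/M=b/R\le\delta b$. The number of pairs $(j,i)$ with $i\notin H_j$ and $Y_{j,i}\ge1$ is at least $T-\sum_j(h_j+\rho_j)$, and $\Gamma$ is its conditional expectation. Lemma~\ref{lem:predict} and \eqref{eq:exposed} therefore give
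\[
  \E[T-\Gamma]\le8\delta T+\log(kR/\delta)\,T(p+TRks).
\]
By Markov's inequality,
\begin{equation}\label{eq:Gamma}
  \Pr(\Gamma<T/2)\le\ep+C(p\log k+kTs\log^2k).
\end{equation}

We now use the Kolmogorov--Rogozin inequality \cite{Rog61}: for independent integer--valued $Y_j$,
\[
  \max_y\Pr\Bigl(\sum_jY_j=y\Bigr)\le C\Bigl(\sum_j\bigl(1-\max_y\Pr(Y_j=y)\bigr)\Bigr)^{-1/2},
\]
with $C$ absolute. On $\{\Gamma\ge T/2\}$ there is a slab $i$, determined by $\G$, with $\sum_jq_{j,i}\ge T/(2M)$. A slab is a box, so the event $\{D_n\le D\}$ confines $\sum_jY_{j,i}$ to at most $2D+1\le3D$ values. By Lemma~\ref{lem:product},
\[
  \Pr(D_n\le D\mid\G)\le CD\sqrt{M/T}\qquad\text{on }\{\Gamma\ge T/2\}.
\]
Together with \eqref{eq:Gamma} and $M\le Ckm\log k$, this proves the proposition.\qed

\section{Linear feedback}
\label{sec:feedback}

This section is independent of the lower bounds. Let $J=\lceil\log_2n\rceil$. By a \emph{dyadic box} we mean a product of half--open dyadic intervals of length at least $2^{-J}$. There are at most $(4n)^d$ of them, and each point lies in at most $A=(J+1)^d$. Let $\nu_t=\sum_{s\le t}\delta_{X_s}-t\,\mathrm{Leb}$.

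Any box lies between two boxes with corners on the grid of mesh $2^{-J}$, whose volumes differ by at most $2d/n$. Each of these is a disjoint union of at most $(2J)^d$ dyadic boxes. Hence for $t\le n$,
\begin{equation}\label{eq:dyadic}
  D_t\le2d+(2J)^d\max_{S\text{ dyadic}}|\nu_t(S)|.
\end{equation}

Let $\B$ be a family of dyadic boxes, to be thought of as those whose counts are known. Let $\lambda=C\log n$ with $C=C(d)$ large, let $\theta=1/(100A\lambda)$, and put
\[
  g_t(x)=\theta\sum_{B\in\B}\nu_t(B)\1_B(x).
\]
The \emph{feedback procedure for $\B$} uses two candidates. At time $t+1$ it keeps the first one, $u$, with probability $\frac12-g_t(u)$, truncated to $[0,1]$. Otherwise it keeps the second. It needs only $t$ and the counts of those members of $\B$ that contain $u$.

\begin{lemma}\label{lem:feedback}
Let $r(S)$ be the least size of a partition of $S$ into members of $\B$, or $\infty$ if there is none. With probability at least $1-n^{-3}$, for all $t\le n$ and all dyadic boxes $S$,
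\[
  |\nu_t(S)|\le28\lambda\sqrt{A}\,\min\{r(S),\,1+t|S|\}^{1/2}.
\]
\end{lemma}
\begin{proof}
Let $\varphi(x)=(\1_B(x)-|B|)_{B\in\B}$, so that $|\varphi(x)|\le2\sqrt A$. The matrix $\Sigma=\int\varphi\varphi^{\mathsf T}$ has trace at most $A$. On the functions of mean zero in $L^2$, define
\[
  Kf(x)=\theta\Bigl\langle\varphi(x),\int\varphi f\Bigr\rangle.
\]
This operator is self--adjoint, and $0\le K\le I$ because $\theta A\le1$.

Let $\tau$ be the first time at which $\|g_t\|_\infty>1/2$. For $s<\tau$, the point $X_{s+1}$ has conditional density $1-g_s+\int g_s\le2$. So for bounded $f$ of mean zero, the conditional mean of $f(X_{s+1})$ is $-\int fg_s=-\nu_s(Kf)$.

Fix $t\le n$ and put $f_s=(I-K)^{t-s}f$ for $0\le s\le t$. It follows that $\nu_s(f_s)$, stopped at $\tau$, is a martingale whose increments are the centered variables $f_s(X_s)$. These are bounded by $2\|f_s\|_\infty$ and have conditional variance at most $2\|f_s\|_2^2$. By Freedman's inequality \cite{Fre75}, a martingale started at $0$, with increments bounded by $a$ and total conditional variance at most $v$, exceeds $\sqrt{2v\lambda}+2a\lambda$ in absolute value with probability at most $2e^{-\lambda}$. Thus, outside an event of probability $2e^{-\lambda}$, either $\tau<t$ or
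\begin{equation}\label{eq:freedman}
  |\nu_t(f)|\le2\Bigl(\lambda\sum_{s=1}^t\|f_s\|_2^2\Bigr)^{1/2}+4\lambda\max_s\|f_s\|_\infty.
\end{equation}

First take $f=\langle w,\varphi\rangle$ for a vector $w$. Then $f_s=\langle(I-\theta\Sigma)^{t-s}w,\varphi\rangle$, so $\|f_s\|_\infty\le2\sqrt A|w|$. Since $\sum_{i\ge0}\sigma(1-\theta\sigma)^{2i}\le1/\theta$ for $0\le\sigma\le1/\theta$, we also have $\sum_s\|f_s\|_2^2\le|w|^2/\theta$. The right side of \eqref{eq:freedman} is then at most $28\lambda\sqrt A|w|$.

We use this twice. Taking for $w$ the indicator vector of a partition of $S$ gives the bound involving $r(S)$. Taking $w=(\1_B(x))_{B\in\B}$ gives $|g_t(x)|\le28\theta\lambda A<1/2$. There are at most $(2n)^d$ vectors of the latter form, and together they rule out $\tau=t$.

Next take $f=\1_S-|S|$. Then $\sum_s\|f_s\|_2^2\le t|S|$. Moreover $f-f_s=Kh$, where $h=\sum_{i<t-s}(I-K)^if$. For $\kappa\in[0,1]$ we have $\kappa\bigl(\sum_{i<t}(1-\kappa)^i\bigr)^2\le t$, and so $\langle h,Kh\rangle\le t|S|$. Therefore
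\[
  |Kh(x)|\le\sqrt\theta\,|\varphi(x)|\,\langle h,Kh\rangle^{1/2}\le\tfrac15\sqrt{t|S|/\lambda}.
\]
The right side of \eqref{eq:freedman} is now at most $3\sqrt{\lambda t|S|}+4\lambda$, which gives the other bound.

The exceptional events have total probability at most $6n(4n)^de^{-\lambda}\le n^{-3}$.
\end{proof}

Let $v_0=(J+1)^{d+1}/m$, and let $\B_0$ be the family, possibly empty, of dyadic boxes of volume at least $v_0$. It has at most $A/v_0$ members, and each count takes $J+1$ bits. So all of these counts fit in the memory. A dyadic box outside $\B_0$ has volume less than $v_0\lesssim1/m$. Lemma~\ref{lem:feedback} and \eqref{eq:dyadic} give the following.

\begin{corollary}\label{cor:blind}
For $m\ge1$ there is a $(2,0,m)$--rule such that, with probability at least $1-n^{-3}$, we have $D_t\lesssim1+\sqrt{t/m}$ for all $t\le n$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
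If $L\le C\log n$, Corollary~\ref{cor:blind} suffices. Otherwise, cut $[0,1]^d$ into dyadic cubes of the largest volume $v$ for which $(3\sqrt d)^dv\le L/(8n)$. Then $v\ge cL/n\ge1/n$.

The points within one diameter of a given cube have volume at most $L/(8n)$. By Chernoff's bound, they include more than $L$ of the $2n$ candidates with probability at most $(e/4)^L\le n^{-4}$. So except with probability $n^{-3}$, the view from every candidate contains all the kept points of its cube.

Let $\B$ consist of $\B_0$ and all dyadic boxes contained in a cube. The rule runs the feedback procedure for $\B$, reading the counts for $\B_0$ from its memory and the other counts from the view. On the above event, these counts are correct.

Let $S\notin\B_0$ be a dyadic box. Its nonempty intersections with the cubes belong to $\B$. If every side of $S$ is at least as long as the side of a cube, there are at most $v_0/v$ of them. Otherwise there are at most $v^{-(d-1)/d}$. Hence every dyadic box satisfies
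\[
  r(S)\lesssim\frac n{Lm}+\Bigl(\frac nL\Bigr)^{(d-1)/d}.
\]
The theorem follows from Lemma~\ref{lem:feedback} and \eqref{eq:dyadic}.
\end{proof}

\section{Many choices}
\label{sec:many}

It remains to prove parts (ii) and (iii) of Theorem~\ref{thm:many}. Throughout the section, $d=1$, $k\ge C\log n$ and $kL\ge C\log^2n$. We may assume that $n$ is large and that $L\le n$. Since $D_n\le n$, events of probability $O(1/n)$ can be ignored, and on them the rule may act arbitrarily.

\subsection{Plans and passes}

Cut $[0,1)$ into $G$ equal \emph{cells}, with $G$ to be chosen. Let $\LL$ be the union of their left halves and $\RR$ the union of their right halves. Let $\pi$ be the map that stretches each half affinely onto its cell.

A \emph{plan} is a procedure that ignores the positions of candidates and points in $\RR$, and at each step either keeps a candidate in $\LL$ or \emph{passes}. We turn a plan into a rule by keeping a candidate in $\RR$ at each pass. Let $D^{\LL}$ and $D^{\RR}$ be the discrepancies of the images under $\pi$ of the two sets of points, each taken relative to its own cardinality. As $\pi$ preserves cells,
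\begin{equation}\label{eq:split}
  D_n\le2n/G+D^{\LL}+D^{\RR}.
\end{equation}

\begin{lemma}\label{lem:passes}
Suppose that a plan passes exactly $T\ge1$ times by time $n$, except with probability $O(1/n)$, where $T$ is deterministic. Then the points in $\RR$ can be chosen without using views, so that
\begin{enumerate}[(i)]
\item $\E D^{\RR}\le C\sqrt T$, using no memory;
\item $D^{\RR}\lesssim1+\sqrt{T/(km)}$ except with probability $O(1/n)$, using $m\ge C\log n$ bits.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), keep the first candidate in $\RR$. One exists at every step, except with probability $n2^{-k}$. The images of these points are independent and uniform, so the classical bound for the empirical distribution function applies.

For (ii), let $K=\min\{T,\lfloor k/(40\log n)\rfloor\}$. Write $T=T_1+\dots+T_K$ with each $T_i$ equal to $\lfloor T/K\rfloor$ or $\lceil T/K\rceil$. Cut $[0,1)$ into intervals $U_1,\dots,U_K$ of lengths $T_i/T\ge1/(2K)$. The first $T_1$ passes are devoted to $U_1$, the next $T_2$ to $U_2$, and so on. Half of the memory is enough to count the passes.

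The set $\RR\cap\pi^{-1}(U_i)$ has measure at least $1/(4K)$. At a given step, it contains fewer than two candidates with probability at most $2e^{-\lfloor k/2\rfloor/(4K)}\le n^{-3}$. Condition on the past, on which candidates lie in this set, and on the positions of the others. This determines whether the step is a pass, and it leaves the images of the first two candidates in the set independent and uniform on $U_i$.

At each pass we give these two images to the rule of Corollary~\ref{cor:blind}, rescaled to $U_i$. That rule uses the other half of the memory, takes its time from the counter, and is restarted for each $i$. Every $U_i$ then receives exactly $T|U_i|$ images, with discrepancy $\lesssim1+\sqrt{T_i/m}$ inside it. An interval meets at most two of the $U_i$ partially, and $T_i\lesssim1+T/k$. This proves (ii).
\end{proof}

Both of our plans fill prescribed quotas, and we will use the following estimate for them. Consider at most $n$ disjoint sets of measure $a$, called \emph{slots}, each of which demands at most $E$ points. A slot is \emph{open} until its demand is met. At each step, the first candidate lying in an open slot is placed there. If there is no such candidate, the step is a \emph{miss}.

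\begin{lemma}\label{lem:coupon}
With probability at least $1-n^{-4}$, there are at most $10(E+\log n)/(ka)$ misses before all demands are met.
\end{lemma}
\begin{proof}
Fix a slot, and consider a step at which it is open. Let $w\ge a$ be the total measure of the open slots. The step is a miss with probability $q=(1-w)^k$. It serves our slot with probability
\[
  \frac aw(1-q)\ge q\,\frac aw(e^{kw}-1)\ge q(e^{ka}-1)\ge2q(e^{ka/2}-1).
\]
Let $x$ be the number of misses so far and $y$ the number of points in the slot. It follows that $e^{kax/2}2^{-y}$ is a supermartingale until the slot closes. So $x$ exceeds $10(E+\log n)/(ka)$ before then with probability at most $2^Ee^{-5(E+\log n)}\le n^{-5}$. Now sum over the slots.
\end{proof}

\subsection{The funnel}
\label{sec:funnel}

Let $E=\min\{L,\lceil\log n\rceil\}$. Let $h\ge1$ be an integer such that $Q=E(2^h-1)$ is at most $\sqrt n$. Then $h\le\log n$, and by our hypotheses on $k$,
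\begin{equation}\label{eq:gamma}
  \gamma:=\frac{20h(E+\log n)}{kE}\le\frac{60\log^2n}{kE}\le\frac1{24}.
\end{equation}
Take $G=\lfloor(n-4\log n)/(Q+3\gamma E)\rfloor$. For large $n$ we have $n/(2Q)\le G\le n/Q$, and in particular $G\ge16\log n$.

Cut the left half of each cell into $h$ equal intervals, numbered $0,\dots,h-1$. Cut the $j$-th of these into $2^j$ equal slots, which are said to have \emph{level} $j$. Thus there are $n_j=2^jG$ slots of level $j$, of total measure $1/(2h)$. Every slot demands $E$ points, so that every cell demands $Q$.

The plan is as follows. Among the candidates in open slots, keep the first one of highest level. If there is none, pass. A slot is an interval holding at most $L$ points, so the view from a candidate shows whether its slot is open. No memory is needed.

\begin{proposition}\label{prop:funnel}
Except with probability $O(1/n)$, all demands are met by time $n$. In that case $D^{\LL}\le2Q$, and the number of passes is
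\[
  T=n-GQ\le3\gamma En/Q+2Q+4\log n.
\]
\end{proposition}
\begin{proof}
Run the plan until all demands are met, beyond time $n$ if necessary. Let \emph{phase $j$} be the period during which $j$ is the highest level with an open slot. A step of phase $j$ is a miss if no candidate lies in an open slot of level $j$. By Lemma~\ref{lem:coupon} with $a=1/(2hn_j)$, except with probability $hn^{-4}$, every phase $j$ has at most $\gamma En_j$ misses.

Regard a pass as a point of level $-1$, and put $n_{-1}=G/2$. For $l\ge-1$, let $A_l$ count the points of level $l$ placed during phases $j>l$. Let $\tau$ be the first time at which $A_l>En_l/2$ for some $l\ge0$.

Consider a step $t\le\tau$ of phase $j$. Just before it, at least half of the slots of each level $0\le l<j$ are open, so the open slots of that level have measure at least $1/(4h)$. Given that the step is a miss, the candidates are independent and uniform outside the open slots of level $j$. The step can produce a point of level $l$ only if they all avoid the open slots of the $j-l-1$ levels in between. Since $k\ge20h$ by \eqref{eq:gamma}, this has conditional probability at most
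\[
  e^{-k(j-l-1)/(4h)}\le8^{-(j-l-1)}.
\]

Let $A_l'$ be the contribution to $A_l$ of those misses that occur by time $\tau$ and are among the first $\lfloor\gamma En_j\rfloor$ misses of their phase $j$. The corresponding conditional probabilities sum to at most
\[
  \sum_{i\ge1}\gamma En_l\,2^i\,8^{1-i}\le3\gamma En_l.
\]
Hence $\E e^{A_l'}\le e^{6\gamma En_l}$. So except with probability $(h+1)n^{-4}$, we have $A_l'\le6\gamma En_l+4\log n$ for every $l$. For $l\ge0$ this is at most $En_l/2$.

Outside the exceptional events, it follows that $\tau=\infty$, and that at most $3\gamma EG+4\log n$ passes occur before all demands are met. The demands are therefore met within $G(Q+3\gamma E)+4\log n\le n$ steps. Each cell then holds exactly $Q$ points of the plan, so $D^{\LL}\le2Q$. The bound on $T$ follows from the definition of $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}(iii)]
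Take the least $h$ for which $Q\ge(En)^{1/3}$. Then $Q\le3(En)^{1/3}$ and $T\le C(En)^{2/3}$. By \eqref{eq:split}, Proposition~\ref{prop:funnel} and Lemma~\ref{lem:passes}(i),
\[
  \E D_n\le C(Q+\sqrt T)\le C(Ln)^{1/3}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:many}(ii)}

First use the funnel with the least $h$ for which $Q\ge n_*^{1/3}$. Then $Q\le3n_*^{1/3}+E$, and $T\lesssim n/(kQ)+Q$ by \eqref{eq:gamma}. Lemma~\ref{lem:passes}(ii) and \eqref{eq:split} give
\[
  \E D_n\lesssim Q+\sqrt{n_*/Q}\lesssim1+n_*^{1/3}.
\]
If $L\lesssim1+n_*^{1/3}$, the right side is $\lesssim\Delta$ and we are done. We may therefore assume, for a large absolute constant $C_1$, that
\begin{equation}\label{eq:largeL}
  L\ge(\log n)^{C_1}(1+n_*^{1/3}).
\end{equation}
It suffices to find in this case a rule with $\E D_n\lesssim1+\sqrt{n_*/L}$.

We use a second plan, with $G=2^J$ and $J$ as in Section~\ref{sec:feedback}. Cut $[0,1)$ into dyadic \emph{segments} of a common length $v\in(L/(8n),L/(4n)]$. These are unions of cells, so $\pi$ preserves them. Let $\B$ be the family of dyadic intervals contained in a segment. By Lemma~\ref{lem:feedback} and the decomposition used for \eqref{eq:dyadic}, there is an integer $F=\lceil C\log^3n\rceil$ with the following property. Except with probability $n^{-3}$, the feedback procedure for $\B$ satisfies $|\nu_t(I)|\le F$ for all $t\le n$ and all intervals $I$ contained in a segment. Put
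\[
  T=\Bigl\lceil\frac{80F}{kv}\Bigr\rceil,\qquad n'=n-T,\qquad n''=n'-\frac{F+1}{v}.
\]
By \eqref{eq:largeL}, $n''\ge0$. Give the $i$-th segment the quota $\lfloor in'v\rfloor-\lfloor(i-1)n'v\rfloor$. The quotas sum to $n'$, and each is within $1$ of $n'v$.

Suppose for the moment that the plan can see all the points in the segment of each candidate. For the first $n''$ steps, it applies the feedback procedure for $\B$ to the images under $\pi$ of the first two candidates in $\LL$. Two such candidates exist at every step, except with probability $O(1/n)$. Afterwards each segment holds between $n'v-2F-1$ and $n'v-1$ points. So it falls short of its quota by between $0$ and $3F$.

For the remaining steps, the plan treats the intersection of each segment with $\LL$ as a slot which demands this shortfall, and it passes at every miss. By Lemma~\ref{lem:coupon} with $a=v/2$, except with probability $n^{-4}$, there are at most $20(3F+\log n)/(kv)\le T$ misses before all the quotas are met. The quotas are then met by time $n$, and there are exactly $T$ passes.

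We now bound the discrepancy of the $n'$ images. A union of consecutive segments has error at most $1$. An interval $I$ within a segment has error at most $F+3F+(n'-n'')|I|\le5F+1$. Thus $D^{\LL}\lesssim1$. Since $T\lesssim1+n/(kL)$, Lemma~\ref{lem:passes}(ii) and \eqref{eq:split} show that, except with probability $O(1/n)$,
\begin{equation}\label{eq:final}
  D_n\lesssim1+\sqrt{T/(km)}\lesssim1+\sqrt{n_*/L}.
\end{equation}
The implied constants here do not depend on $C_1$.

It remains to justify the assumption on what the plan can see. By \eqref{eq:largeL} we have $\sqrt{n_*/L}\le n_*^{1/3}$. So when \eqref{eq:final} holds and $C_1$ is large, each segment contains at most $nv+D_n\le L$ points at time $n$, and hence at all earlier times. On this event, the view from every candidate contains all the points of its segment. The rule that reads its counts from the views then makes the same choices as the procedure we have analyzed. This completes the proof.\qed

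\begin{remark}
The same arguments settle the case $L=0$ on the interval. There the optimal discrepancy is $1+\sqrt{n/(km)}$ for all $2\le k\le n$ and $m\ge1$, up to logarithms. The lower bound is Proposition~\ref{prop:main} with $T=n$, as all visibilities vanish. The upper bound is Corollary~\ref{cor:blind} if $k\le C\log n$. For larger $k$ it is Lemma~\ref{lem:passes}(ii), with $G=n$, for the plan that always passes; the time then replaces the counter, so no lower bound on $m$ is needed.
\end{remark}

\end{document}
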